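# Sharp superdensity thresholds in the Frobenius theorem for normal currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delladio proved that a C¹ distribution is involutive at almost every point where the non-tangency set of a normal current has relative measure o(r), under additional density and boundary assumptions. For rectifiable normal currents we show that O(r log²(1/r)) suffices, with no additional assumption, and that the exponent 2 is optimal. For general normal currents we remove the density assumption and find the necessary and sufficient boundary condition. We then determine the order of superdensity that forces Lie brackets of length m into the decomposability bundle: the critical exponent is the positive root of s² = (m−2)s + 1. As a consequence we solve an open problem of Alberti, Massaccesi and Stepanov.

## 1. Introduction

Let V be a distribution of k-planes on an open set Ω ⊂ ℝⁿ, with 2 ≤ k < n. Let T = τμ be a normal k-current in Ω, with |τ| = 1. Its tangency set is Γ = {x : τ(x) ∈ Λ_kV(x)}. For x ∈ spt μ put

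$$E(x,r)=\frac{1}{\mu(B(x,r))}\int_{B(x,r)}\operatorname{dist}(\tau,\Lambda_kV)\,d\mu,\qquad E^*(x,r)=\frac{\mu(B(x,r)\setminus\Gamma)}{\mu(B(x,r))}.$$

Then E ≤ E\*. Our positive results assume bounds only on E, while our counterexamples satisfy bounds on E\*.

Let Vᵐ(x) be the span at x of the brackets of length at most m of sections of V, and let V^∞ = ⋃Vᵐ. We write W(μ,x) for the decomposability bundle of Alberti and Marchese [AM], and 𝓘ᵈ for integral-geometric measure.

### Previous results

Delladio [D3, Corollary 4.1] proved that a C¹ distribution V is involutive at μ-a.e. x such that:

- (a) E\*(x,r) = o(r);
- (b) a measure representing T has a positive finite a-dimensional density at x, for some a;
- (c) the part of ∂T that is not tangent to V has mass o(rᵃ) in B(x,r).

The rate o(r) is also the one required for integral currents [D3, Corollary 4.2] and for C¹ submanifolds [D1]. At an individual point of a C² submanifold, [D2] treats brackets of length three under the rate o(r²), and proposes the rate o(r^{m−1}) for length m.

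Alberti, Massaccesi and Stepanov [AMS] studied fully tangent currents, for which E ≡ 0. They proved that μ ≪ 𝓘ᵈ and |∂T| ≪ ℋ^{d−1} on {dim V² = d}, for d > k. They asked whether V² can be replaced by V^∞ [AMS, §1.10].

Alberti, Massaccesi and Merlo [AMM] proved Frobenius theorems for rectifiable sets under a different hypothesis, fractional Sobolev regularity of the tangency set. They also announced that a fully tangent current with Hölder regularity along horizontal flows is absolutely continuous when V^∞ = ℝⁿ.

### New results

**Theorem A.** Let V be C¹, and let T be normal and rectifiable, with real multiplicity. Then V is involutive at μ-a.e. x such that E(x,r) = O(r log²(1/r)).

**Theorem B.** Let V be C¹ and T normal. Let τ′ be the Radon–Nikodym derivative of ∂T with respect to μ. For μ-a.e. x such that E(x,r) = o(r), we have x ∈ Γ, and V is involutive at x if and only if τ′(x) ∈ Λ_{k−1}V(x).

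By differentiation of measures, (b) and (c) imply τ′(x) ∈ Λ_{k−1}V(x) almost everywhere. So Theorem B contains Delladio's theorem.

The main result needs no density or boundary assumption. Put

$$s_m=\frac{m-2+\sqrt{(m-2)^2+4}}{2},\qquad\text{so that}\quad s_2=1,\quad s_3=\frac{1+\sqrt5}{2},\quad s_4=1+\sqrt2 .$$

Note that s_m < m−1 for m ≥ 3.

**Theorem C.** Let T be any normal k-current.

1. If V is C², then V²(x) ⊂ W(μ,x) for μ-a.e. x such that E(x,r) = O(r log²(1/r)).
2. If V is smooth, m ≥ 3 and s > s_m, then Vᵐ(x) ⊂ W(μ,x) for μ-a.e. x such that E(x,r) = O(rˢ).

**Corollary D.** Let V be smooth, let T be normal and fully tangent to V, and let d ≥ k. On the set {dim V^∞ ≥ d} we have μ ≪ 𝓘ᵈ ≪ ℋᵈ and |∂T| ≪ ℋ^{d−1}.

This answers both parts of the question in [AMS]. All the exponents above are optimal.

**Theorem E.** In each case below there are a smooth 2-distribution V and a normal 2-current T with μ(Γ) > 0, and the stated bound on E\* holds at μ-a.e. point of Γ.

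1. In dimension 3: T is an integral cycle, V is nowhere involutive, and E\* = O(r log^{2+ε}(1/r)) for every ε > 0.
2. In dimension 4: ∂T = 0, V is nowhere involutive, and E\* = O(r).
3. In dimension m+1, for any m ≥ 3 and 0 < s < s_m: Vᵐ = ℝ^{m+1} everywhere, W(μ,x) ≠ ℝ^{m+1} for μ-a.e. x, and E\* = O(rˢ).

We do not decide the endpoint s = s_m for m ≥ 3.

### Results used

We use the following facts about the decomposability bundle.

- **(W1)** If μ′ ≪ μ, then W(μ′,·) = W(μ,·) μ′-a.e. If μ ≪ ℒⁿ, then W(μ,·) = ℝⁿ μ-a.e. [AM, Proposition 2.9].
- **(W2)** If τμ is a normal current, then span τ ⊂ W(μ,·) μ-a.e. [AM, Theorem 5.10].
- **(W3)** On the set {dim W(μ,·) ≥ d} we have μ ≪ 𝓘ᵈ ≪ ℋᵈ. This is a consequence of [DR]; see [AMS, §2 and the proof of Theorem 1.3].

We also use differentiation of Radon measures. In particular,

$$\liminf_{r\to0}r^{-n}\mu(B(x,r))>0\quad\text{for }\mu\text{-a.e. }x,\tag{1}$$

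and μ-a.e. point with E(x,r) → 0 lies in Γ.

Fix a smooth nonincreasing function β equal to 1 on [0,1] and supported in [0,2). Put β_{x,r}(y) = β(|y−x|/r).

## 2. Proof of Theorem B

We localize the key identity of [AMS] with cutoffs, as in [D3], but only along doubling radii.

For μ-a.e. x there are radii r → 0 with μ(B(x,2r)) ≤ 2^{n+1}μ(B(x,r)). Otherwise μ(B(x,r)) = O(r^{n+1}), contrary to (1). We may also assume that x ∈ Γ is a Lebesgue point of τ and τ′, and that the singular part of ∂T has density zero at x with respect to μ.

Let ϑ be a C¹ one-form annihilating V near x, let α be a constant (k−2)-covector, and let g = β_{x,r}. Then

$$\partial T(g\,\vartheta\wedge\alpha)=T(g\,d\vartheta\wedge\alpha)+T(dg\wedge\vartheta\wedge\alpha).$$

The form in the last term vanishes on Λ_kV. That term is therefore bounded by Cr⁻¹E(x,2r)μ(B(x,2r)). Divide by ∫g dμ ≥ μ(B(x,r)) and let r → 0 along the doubling radii:

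$$\langle\tau'(x),\vartheta_x\wedge\alpha\rangle=\langle\tau(x),d\vartheta_x\wedge\alpha\rangle .$$

The left side vanishes for all ϑ and α exactly when τ′(x) ∈ Λ_{k−1}V(x). Since τ(x) is simple and spans V(x), the right side vanishes for all ϑ and α exactly when every dϑ_x vanishes on V(x)×V(x). This is involutivity at x. ∎

## 3. Tools for Theorems A and C

Let ω(r) be either r log²(1/r) or rˢ with s > 1. Constants may depend on T, V, ω, m and the set A below, but not on scales. Norms ‖·‖ without a subscript are supremum norms.

### Reduction

The statements are local. After a rotation, V is spanned near a given point by fields X_i = e_i + Σ_{l>k} a_{il}e_l, 1 ≤ i ≤ k, which are as regular as V. We may assume that ξ = X₁∧…∧X_k satisfies |ξ| < 2.

Multiply T by a cutoff equal to 1 near the point; this is harmless by (W1). Modify the X_i away from spt T so that they are compactly supported in ℝⁿ. Put

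$$\nu=|\partial T|,\qquad \lambda=\operatorname{dist}(\tau,\Lambda_kV)\,\mu,\qquad \sigma=\langle\tau,dx_1\wedge\dots\wedge dx_k\rangle\,\mu .$$

Then |σ| ≤ μ and |τμ − ξσ| ≤ Cλ. Test ∂T against f dx₁∧…∧dx_k with the factor dx_i omitted. This gives

$$\Big|\int X_if\,d\sigma\Big|\le C\int|f|\,d\nu+C\int|Df|\,d\lambda\qquad(f\in C^1_c).\tag{2}$$

On Γ we have dσ/dμ = ±1/|ξ|. Hence, up to a null set, {x : E(x,r) = O(ω(r))} is a countable union of compact sets A ⊂ Γ with the following property. After possibly replacing T by −T, every ball B of sufficiently small radius r centred on A satisfies

$$\sigma(B)\ge\tfrac12\mu(B)>0,\qquad \nu(B)\le C\mu(B),\qquad\lambda(B)\le C\omega(r)\mu(B).\tag{3}$$

Fix such an A and put δ = dist(·,A). Note that σ⌞A ≥ ½μ⌞A. The layer-cake formula and a covering with bounded overlap give, for small r and x ∈ A,

$$\int\beta_{x,r}\,d\sigma\ge\tfrac12\mu(B(x,r)),\qquad \lambda\{\delta<r\}\le C\omega(r).\tag{4}$$

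### Transport along flows

A *word* P is a finite composition of flows of the fields ±X_i. Its length |P| is the total flow time. Its initial parts P_u, 0 ≤ u ≤ |P|, trace the *trajectory* u ↦ P_u(x). Words of length at most 1 are uniformly bi-Lipschitz and move points by at most C|P|.

**Lemma 1.** Let |P| ≤ 1 and f ∈ C¹_c. Let U be the union of the trajectories of P starting in spt f. Then

$$\Big|\int(f\circ P^{-1}-f)\,d\sigma\Big|\le C|P|\big(\|f\|\,\nu(U)+\|Df\|\,\lambda(U)\big).$$

*Proof.* The function f_u = f∘P_u⁻¹ is supported in U, and ‖Df_u‖ ≤ C‖Df‖. On each piece of the word, ∂_u f_u = ±X_i f_u. Apply (2) and integrate in u. ∎

**Lemma 2.** If t is small, |P| ≤ t and 0 < r ≤ min(t,R), then

$$\mu\{x\in A: r\le\delta(Px)\le R\}\le C\mu\{r/2\le\delta\le2R\}+Ct+Ct\,\omega(t)/r .$$

*Proof.* Call the set on the left S. Take a maximal cr-separated subset {x_a} of S and put f = Σ_a β_{x_a,cr}. Then ‖f‖ ≤ C and ‖Df‖ ≤ C/r, and ∫f dσ ≥ μ(S)/2 by (4).

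For a small fixed c, the function f∘P⁻¹ is supported in {r/2 ≤ δ ≤ 2R}. The trajectories from spt f lie in {δ < Ct}. Apply Lemma 1 and (4). ∎

For X, Y among the X_i, with flows φ^X and φ^Y, consider the classical commutator word

$$\Phi_t=\varphi^Y_{-t}\circ\varphi^X_{-t}\circ\varphi^Y_t\circ\varphi^X_t .$$

Expanding the four flows to second order in t gives, uniformly in x,

$$\Phi_t^{\pm1}(x)=x\pm t^2[X,Y](x)+O(t^2\gamma(t)).\tag{5}$$

For C¹ fields, γ is nondecreasing and γ(0+) = 0. For C² fields we can take γ(t) = t.

### A criterion for tangency

Let K ⊂ A be compact, and write K^ℓ for its open ℓ-neighbourhood. Let h_j and ℓ_j decrease to 0, with ℓ_{j+1} ≤ ℓ_j/2 and Σh_j/ℓ_j < ∞.

Choose smooth cutoffs 0 ≤ ψ_j ≤ 1, equal to 1 on K^{ℓ_j/2} and supported in K^{ℓ_j}, with ‖Dᵖψ_j‖ ≤ Cℓ_j^{−p} for p = 1, 2. For a bounded continuous vector field Z put

$$\mathcal F_j=\{f\in C^\infty:\|f\|\le h_j,\ \|Df\|\le1,\ \|D^2f\|\le 1/h_{j+1}\},\qquad \varepsilon_j=\sup_{f\in\mathcal F_j}\Big|\int Z(\psi_jf)\,d\sigma\Big| .$$

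**Lemma 3.**

- (a) If Σε_j < ∞, then Z(x) ∈ W(μ,x) for μ-a.e. x ∈ K.
- (b) If ε_j → 0, and some F ∈ C¹_c satisfies F = 0 and ZF > 0 on K, then μ(K) = 0.

*Proof.* We may assume h_j ≤ ℓ_j/4. Let ρ_j be a standard even mollifier at scale h_j.

(a) We construct a normal 1-current that differs from Zσ⌞K by an L¹ field. Put k_j = ρ_{j+1} − ρ_j, R = Zσ and S_j = ψ_j(k_j∗R).

If f ∈ C_c^∞ and ‖Df‖ ≤ 1, then k_j∗f ∈ C𝓕_j, and

$$\int S_j\cdot Df\,dx=\int Z\cdot k_j*(\psi_jDf)\,d\sigma=\int Z\big(\psi_j\,(k_j*f)\big)\,d\sigma+O(h_j/\ell_j).$$

By Hahn–Banach there is a vector measure of mass at most C(ε_j + h_j/ℓ_j) whose divergence is div S_j ∈ C_c^∞. Mollifying it at a small enough scale gives a field G_j with

$$\|G_j\|_{L^1}\le C(\varepsilon_j+h_j/\ell_j),\qquad\|\operatorname{div}(S_j-G_j)\|_{L^1}\le2^{-j}.$$

Summation by parts gives

$$\sum_{j=1}^JS_j=\psi_J\,(\rho_{J+1}*R)-\psi_1\,(\rho_1*R)+\sum_{j=2}^J(\psi_{j-1}-\psi_j)\,(\rho_j*R) .$$

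The first term converges weakly to R⌞K. The last sum converges in L¹. Indeed, its j-th term has norm at most |R|{ℓ_j/4 ≤ dist(·,K) ≤ 2ℓ_{j−1}}, and these shells have bounded overlap.

Thus Σ(S_j − G_j) = Zσ⌞K + Gℒⁿ with G ∈ L¹. This measure has divergence in L¹, so it is a normal 1-current. By (W2) and (W1), Z ∈ W(μ,·) almost everywhere for the Lebesgue-singular part of μ⌞K. For the absolutely continuous part, W = ℝⁿ.

(b) Put F_j = ρ_j∗F and f_j = h_j arctan(F_j/h_j). Then f_j ∈ C𝓕_j, so ∫ψ_j Zf_j dσ → 0.

On K we have |F_j| ≤ Ch_j and ZF_j → ZF uniformly. Hence Zf_j ≥ c > 0 on K for large j. Since Zf_j is uniformly bounded and μ(K^{ℓ_j}∖K) → 0, we get σ(K) = 0. Therefore μ(K) = 0. ∎

## 4. The first bracket: Theorems A and C(1)

Here ω(r) = r log²(1/r), and Z = [X,Y] with X, Y among the X_i. We will average over many commutator loops, keeping those that stay close to A.

### Most scales are doubling

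Fix a large H, depending only on the bi-Lipschitz constant of words. For x ∈ spt μ put

$$D_l(x)=\frac{\mu(B(x,H2^{-l}))}{\mu(B(x,2^{-l}/H))}.$$

Covering B(y,R) by sets of diameter less than r ≤ R shows that

$$\int_{B(y,R)}\frac{d\mu(x)}{\mu(B(x,r))}\le C(R/r)^n.\tag{6}$$

**Lemma 4.** For every ε > 0 there is M such that, for μ-a.e. x and all large N,

$$\sum_{l=1}^N\log_2\big(1+D_l(x)/M\big)\le\varepsilon N .$$

*Proof.* For g ≥ 0 define

$$Q_lg(x)=\mu\big(B(x,2^{-l}/(2H))\big)^{-1}\int_{B(x,2H2^{-l})}g\,d\mu .$$

By (6) and Fubini, ∫Q_l g dμ ≤ C₀∫g dμ.

Fix p with 2ᵖ ≥ 6H², and let l₁ > … > l_q be congruent modulo p. Downward induction on a gives

$$Q_{l_a}\cdots Q_{l_q}1(x')\ge \prod_{b\ge a}D_{l_b}(x)\qquad\text{for }x'\in\operatorname{spt}\mu,\ |x'-x|\le 2^{-l_a}/(2H).$$

Indeed, the two balls defining Q_{l_a} at x′ have mass ratio at least D_{l_a}(x), and the larger one lies within distance 2^{−l_{a+1}}/(2H) of x. It follows that ∫∏_a D_{l_a} dμ ≤ C₀^q μ(ℝⁿ).

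Expanding the product, we see that ∏(1 + D_l/M), taken over one residue class in {1,…,N}, has integral at most (1 + C₀/M)^N μ(ℝⁿ). By Markov's inequality and Borel–Cantelli, for a.e. x each of these p products is at most (1 + C₀/M)^{2N} for large N. Choose M with 2p log₂(1 + C₀/M) ≤ ε. ∎

### Step 1: good scales

Let η = 1/(20n). Take a large integer L₁ and put L_{j+1} = ⌈(1+η)L_j⌉ and I_j = ℤ ∩ [L_j, L_{j+1}). For a fixed j write L = L_j and θ = 2^{−L}, and put

$$h_j=\theta^{3/2},\qquad\ell_j=\theta^{1+3\eta},\qquad t_i=L2^{-i}\quad(i\in I_j).$$

Then ηL ≤ #I_j ≤ 2ηL, θ^{1+2η} ≤ t_i ≤ Lθ, and h_{j+1} ≥ θ^{3/2+3η}. Define also

$$a_l=\mu\{2^{-l-2}\le\delta\le2^{-l+2}\},\qquad a_i^*=\sum_{l\ge i}2^{-(l-i)/2}a_l .$$

Both sequences are summable.

Take M from Lemma 4 with ε = η/16. For i ∈ I_j, let G_i be the set of x ∈ A such that:

- **(G1)** the trajectory of Φ_{t_i} from x lies in {δ < 2^{−i}};
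- **(G2)** D_l(x) ≤ 2M·2^{(l−i)/2} for i ≤ l ≤ 2L;
- **(G3)** μ(B(x,θ^{1+4η})) ≥ θ^{1/2} μ(B(x,θ^{1−η})).

*Claim.* For μ-a.e. x ∈ A and all large j, we have x ∈ G_i for at least half of the i ∈ I_j.

If (G1) fails, then δ ∈ [2^{−i−1}, 2^{−i+1}] at one of CL equally spaced times along the trajectory. By Lemma 2, this happens on a set of measure at most CL(a_i + θ^{1/2}). So the set where (G1) fails for at least a quarter of the i ∈ I_j has measure at most CΣ_{i∈I_j}(a_i + θ^{1/2}). This is summable in j.

A given l violates (G2) for at most 2log₂(1 + D_l(x)/M) values of i. By Lemma 4, for a.e. x and large j, (G2) fails for at most 4εL ≤ #I_j/4 indices.

By (6), Fubini and Markov's inequality, (G3) fails on a set of measure at most Cθ^{1/2−5nη} = Cθ^{1/4}. The claim now follows from Borel–Cantelli.

Let A_J be the set where the conclusion of the claim holds for all j ≥ J. Let K be any compact subset of A_J, and take j large.

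### Step 2: the error near good trajectories

Choose smooth cutoffs 0 ≤ χ_i ≤ 1 at scale ℓ_j, equal to 1 on the ℓ_j-neighbourhood of G_i and supported in its 2ℓ_j-neighbourhood. Let U_i be the union of the trajectories of Φ_{t_i} from spt χ_i. We show that

$$\lambda(U_i)/t_i\le CL^2\theta^\eta+CL\,a_i^*.\tag{7}$$

Let y = P(x), where x ∈ G_i and P is an initial part of Φ_{t_i}. Suppose δ(y) ≥ ℓ_j, and choose r = 2^{−l} with r/2 ≤ δ(y) < r. Then l ≤ 2L, and l ≥ i by (G1). Pick x′ ∈ A with |x′−y| < r. By (3) and (4),

$$\lambda(B(y,2r))\le\lambda(B(x',3r))\le C\omega(r)\int\beta_{x',3r}\,d\sigma .$$

By the choice of H, the function β_{x′,3r}∘P is supported in B(x,Hr), and β_{x,r/H}∘P⁻¹ is supported in B(y,r/4).

Apply Lemma 1 to β_{x′,3r}∘P and to β_{x,r/H}. In both cases the trajectories lie in B(x,Ct_i). By (3) and (G3), the error is at most

$$Ct_i\Big(1+\frac{\omega(t_i)}r\Big)\mu(B(x,Ct_i))\le\theta^{1-4\eta}\mu(B(x,\theta^{1-\eta}))\le\tfrac14\mu(B(x,r/H)).$$

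The two applications therefore give

$$\int\beta_{x',3r}\,d\sigma\le2\mu(B(x,Hr)),\qquad\mu(B(y,r/4))\ge\tfrac14\mu(B(x,r/H)).$$

Together with (G2), these yield

$$\lambda(B(y,2r))\le C\omega(2^{-l})\,2^{(l-i)/2}\,\mu(B(y,r/4)).\tag{8}$$

Every z ∈ U_i is within distance C₁ℓ_j of a point y on a trajectory from G_i, where C₁ ≥ 1. Either δ(z) < 2C₁ℓ_j, or δ(y) ≥ C₁ℓ_j ≥ |z−y|.

For each l, choose a maximal 2^{−l}-separated set among the points y covered by (8). The balls B(y,2r) around the chosen points cover all z of the second kind. For fixed l, the balls B(y,r/4) are disjoint and lie in the shell defining a_l. By (4) and (8),

$$\lambda(U_i)\le C\omega(\ell_j)+CL^2\sum_{l=i}^{2L}2^{-l}2^{(l-i)/2}a_l .$$

Dividing by t_i = L2^{−i} proves (7).

### Step 3: averaging

On K^{ℓ_j} we have Σ_{i∈I_j}χ_i ≥ ηL/2. So the functions w_i = ψ_jχ_i / Σ_{i′∈I_j}χ_{i′} sum to ψ_j, and ‖Dᵖw_i‖ ≤ CL⁻¹ℓ_j^{−p} for p ≤ 2.

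For f ∈ 𝓕_j, apply Lemma 1 to w_i f and Φ_{t_i}. Using (5) and Taylor's formula, we obtain

$$\Big|\int Z(w_if)\,d\sigma\Big|\le\frac CL\Big(\frac{h_j}{t_i}+\frac{\lambda(U_i)}{t_i}+\gamma(t_i)+\frac{t_i^2}{h_{j+1}}\Big).$$

Summing over i and using (7),

$$\varepsilon_j\le C\Big(L^2\theta^\eta+\gamma(L\theta)+\sum_{i\in I_j}a_i^*\Big).$$

If V is C², this bound is summable in j. Lemma 3(a) gives [X,Y] ∈ W(μ,·) a.e. on A. Also V = span τ ⊂ W(μ,·) a.e. on A, by (W2). This proves Theorem C(1).

If V is only C¹, we still have ε_j → 0. Suppose T is rectifiable. Then μ is carried by countably many C¹ k-submanifolds Σ, with span τ = TΣ μ-a.e. on Σ. Let F be any of the local defining functions of Σ. Apply Lemma 3(b) to ±F and to compact subsets of A_J ∩ Σ ∩ {±ZF > 0}. It follows that [X,Y](x) ∈ T_xΣ = V(x) for μ-a.e. x ∈ A ∩ Σ. This proves Theorem A. ∎

## 5. Higher brackets: Theorem C(2)

Now ω(r) = rˢ. By the Jacobi identity, and because s_m increases with m, it suffices to treat a field Z_m of the following form, with m ≥ 2 and s > s_m:

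$$Z_2=[X,Y],\qquad Z_{q+1}=[X^{(q)},Z_q],$$

where X, Y and the X^{(q)} are among the X_i.

We realize the innermost bracket by many very small loops. This is what lowers the exponent below m−1. The condition s > s_m says that

$$\kappa:=\min\Big\{1,\ \tfrac12\Big(s-\frac1s-(m-2)\Big)\Big\}>0 .$$

For small t put

$$r=t^{1+1/s},\qquad N=\lceil t^\kappa/r\rceil,\qquad\Delta_q=Nr^2t^{q-2}.$$

Then rˢ = t^{1+s}, Nr ≍ t^κ, and Δ_m ≍ tᵃ with a = κ + m − 1 + 1/s. Define the words

$$\Psi_2=(\Phi_r)^N,\qquad\Psi_{q+1}=\varphi^{X^{(q)}}_{-t}\circ\Psi_q\circ\varphi^{X^{(q)}}_{t}\circ\Psi_q^{-1}.$$

### Step 1: expansion of the words

We claim that, in every Cᵖ norm,

$$\Psi_q=\mathrm{id}+\Delta_q\big(Z_q+O(t)\big).\tag{9}$$

Write Φ_r = id + r²U, where U = Z₂ + O(r) in every Cᵖ. Since Nr² ≤ 1, the chain rule and the discrete Gronwall inequality bound the derivatives of each order of the iterates Φ_r^l, uniformly for l ≤ N. The identity

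$$\Phi_r^l-\mathrm{id}=r^2\sum_{b<l}U\circ\Phi_r^b$$

first gives Φ_r^l − id = O(Δ₂), and then gives (9) for q = 2.

Next suppose Ψ_q = id + Δ_qU with U = Z_q + O(t). With φ the flow of X^{(q)}, consider

$$(u,v)\mapsto\varphi_{-u}\circ(\mathrm{id}+vU)\circ\varphi_u\circ(\mathrm{id}+vU)^{-1}.$$

This family is smooth near (0,0), with uniform bounds, and equals the identity when uv = 0. Its mixed derivative at the origin is [X^{(q)},U]. So it equals id + uv([X^{(q)},U] + O(|u|+|v|)). Taking u = t and v = Δ_q proves (9) for q+1.

### Step 2: good starting points

The word Ψ_m consists of a bounded number of blocks. Each block is either a single flow for time ±t, or Ψ₂^{±1}. Let 𝒫 be the set of words obtained from the initial strings of blocks by deleting all blocks Ψ₂^{±1}.

Call x ∈ A *t-good* if δ(Px) < r for every P ∈ 𝒫. By Lemma 2,

$$\mu\{x\in A: x\text{ is not }t\text{-good}\}\le C\mu\{r/2\le\delta\le Ct\}+Ct+Ct^{s-1/s}.\tag{10}$$

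Let g be smooth and supported within distance r of the t-good points. We apply Lemma 1 to g block by block, using (4).

During a single-flow block, the trajectories stay in {δ < Ct}. The block contributes at most Ct(‖g‖ + tˢ‖Dg‖).

A trajectory of Ψ₂^{±1} stays within distance C(r + Nr²) ≤ Cr of its starting point. Hence deleting such blocks changes all later positions by O(r). By goodness, the trajectories therefore stay in {δ < Cr} during each block Ψ₂^{±1}. Such a block has length 4Nr, so it contributes at most Ct^κ(‖g‖ + rˢ‖Dg‖).

Adding the contributions,

$$\Big|\int(g\circ\Psi_m^{-1}-g)\,d\sigma\Big|\le C\big(t^\kappa\|g\|+t^{1+s}\|Dg\|\big).$$

Divide by Δ_m, and use (9), Taylor's formula and the inequality 1 + s − a ≥ κ. This gives

$$\Big|\int Z_mg\,d\sigma\Big|\le C\big(t^{\kappa-a}\|g\|+t^\kappa\|Dg\|+t^a\|D^2g\|\big).\tag{11}$$

### Step 3: summation

Take t₁ small and put

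$$t_{j+1}=t_j^{(a-\kappa/4)/(a-\kappa/2)},\qquad h_j=t_j^{a-\kappa/2},\qquad\ell_j=t_j^{1+1/s}.$$

Then h_{j+1} = t_j^{a−κ/4} and h_j/ℓ_j ≤ t_j^{κ/2}.

The t_j decrease doubly exponentially, so the intervals [ℓ_j/2, Ct_j] have bounded overlap. Hence the bounds (10) are summable along t = t_j. By Borel–Cantelli, A is, up to a null set, a countable union of compact sets K whose points are t_j-good for all j ≥ j(K).

For such a K, apply (11) to g = ψ_j f with f ∈ 𝓕_j. We get ε_j ≤ Ct_j^{κ/4} for large j. Lemma 3(a) completes the proof. ∎

## 6. Proof of Corollary D

Since E ≡ 0, Theorem C gives V^∞ ⊂ W(μ,·) almost everywhere. By (W3), μ ≪ 𝓘ᵈ ≪ ℋᵈ on the open set O = {dim V^∞ ≥ d}.

For the boundary, work locally in O, with the notation of Section 3. We have T = ξσ and λ = 0. By (2), each ν_i = div(X_iσ) is a measure. Cartan's formula for dα(X₁,…,X_k) gives

$$|\partial T|\le C\Big(\mu+\sum_i|\nu_i|\Big).$$

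It therefore suffices to show that |ν_i|(S) = 0 for every compact S ⊂ O with ℋ^{d−1}(S) = 0.

Straighten X_i to ∂₁ in a box J×B ⊂ O, where J is an interval. We may assume S ⊂ J×B. Let S′ be the projection of S to B. Then ℋ^{d−1}(S′) = 0, so ℋᵈ(J×S′) = 0, and hence |σ|(J×S′) = 0.

Choose smooth functions g_l on B converging boundedly and pointwise to the indicator of S′. For every test function φ on the box,

$$\int\varphi\,g_l\,d\nu_i=-\int g_l\,\partial_1\varphi\,d\sigma\to0 .$$

Thus ν_i⌞(J×S′) = 0. ∎

## 7. Sharpness: proof of Theorem E

### A planar construction

For dyadic ρ ≤ 1, let 𝒢_ρ be the union of the boundaries of the dyadic squares of side ρ in [0,1]². For p ≥ 1 define the finite measure

$$\Xi_p=\sum_\rho\rho^{1+p}\,\mathcal H^1\llcorner\mathcal G_\rho .$$

**Lemma 5.** For ℒ²-a.e. q and every ε > 0,

$$\Xi_p(B(q,R))=O\big(R^{2+p}|\log R|^{1+p+\varepsilon}\big).$$

*Proof.* Let b > 1. By Borel–Cantelli, a.e. q satisfies dist(q, 𝒢_{2^{−i}}) ≥ c(q)2^{−i}(1+i)^{−b} for all i ≥ 0. So B(q,R) meets only grids with ρ ≤ C(q)R|log R|ᵇ. Each grid has length at most C(R + R²/ρ) in this ball. Sum over ρ and take b close to 1. ∎

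The next lemma is a quantitative form of the BV construction in Alberti's Lusin theorem for gradients [A].

**Lemma 6.** Let Q be a dyadic square of side t, let α: Q → ℝ² be M-Lipschitz, and let r ≤ t be dyadic. There is a function w, affine on each dyadic subsquare of side r, such that inside Q

$$|\nabla w-\alpha|\le CMr,\qquad|D^sw|\le CM\sum_{r\le\rho\le t}\rho^2\,\mathcal H^1\llcorner\mathcal G_\rho .$$

For r = 0 there is a bounded BV function with the same bounds, so that ∇w = α a.e.

*Proof.* Let c_S denote the centre of a square S, and Ŝ its dyadic parent. Put

$$w(q)=\alpha(c_Q)\cdot(q-c_Q)+\sum_{S}\mathbf 1_S(q)\big(\alpha(c_S)-\alpha(c_{\hat S})\big)\cdot(q-c_S),$$

where S runs over the proper dyadic subsquares of Q of side at least r. The gradients telescope. The terms of side ρ are bounded by CMρ², which bounds their jumps. For r = 0 the series converges uniformly and in BV. ∎

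### Proof of (1)

In Ω = (0,1)²×ℝ let V = ker(dz − x dy), which is nowhere involutive. Apply Lemma 6 on the unit square with α = (0,x) and r = 0. Let T be the boundary of the subgraph of w. It is an integral cycle in Ω.

We use the standard description of subgraphs of BV functions [GMS, §4.1.5]. The non-vertical part of T has normal proportional to (∇w,−1), so it is tangent to V, and its mass projects to (1+x²)^{1/2}ℒ². The mass of the vertical part projects to |Dˢw| ≤ CΞ₁.

At μ-a.e. point, small balls of radius R have mass at least cR². Lemma 5 with p = 1 gives the claimed bound. ∎

### Proof of (2)

In (−1,1)⁴ let V be spanned by X = e₁ and Y = e₂ + x₁e₃. Let T be the boundary of the current −X∧Y∧e₄ ℒ⁴⌞{x₄ > 0}. By Cartan's formula,

$$T=X\wedge Y\ \mathcal H^3\llcorner\{x_4=0\}+e_3\wedge e_4\ \mathcal L^4\llcorner\{x_4>0\}.$$

This is a cycle of finite mass, and E\*(x,r) ≍ r on {x₄ = 0}. Finally, [X,Y] = e₃ ∉ V. ∎

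### Proof of (3)

Use coordinates (x,z₁,…,z_m) on Ω = (0,1)^{m+1}, and write y = z₁. Let V be spanned by

$$X=\partial_x,\qquad Y=\sum_{l=1}^mx^{l-1}\partial_{z_l}.$$

Repeated brackets with X show that Vᵐ = ℝ^{m+1}. Put e = ∂_{z_m} and Z = [X,Y]. The fields X, Y, e are divergence-free, e commutes with X and Y, and Z has no x or y component. A *wall* is the part of Ω lying above a grid 𝒢_ρ of the (x,y)-plane.

For finite measures b₀, b₁, b₂ consider

$$T=b_0\,X\wedge Y+b_1\,Y\wedge e+b_2\,e\wedge X.\tag{12}$$

Cartan's formula gives ∂T = −c₁Y + c₂X + c₃e − b₀Z, where

$$c_1=Xb_0-eb_1,\qquad c_2=Yb_0-eb_2,\qquad c_3=Xb_2-Yb_1 .$$

So T is normal if the c_i are finite measures. We will make b₀ a singular measure of Riesz-product type, with b₁ and b₂ carried by walls. Fix exponents max(1,s) < s′ < p < s_m.

**One factor.** Let t be small and dyadic, put h = t^{1+p}, and choose a dyadic r ≍ t^{1+1/p}. Since p < s_m,

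$$t^{m-2}r/h\asymp t^{\,m-2+1/p-p}\to0\qquad(t\to0).\tag{13}$$

As h ≍ rᵖ, this also gives t^{m−2} ≤ Cρ^{p−1} for ρ ≥ r.

Select any family of dyadic squares of side t. For a selected square Q, let x_Q be the abscissa of its centre, and put

$$F=\sum_{l=1}^m\binom{m-1}{l-1}(-x_Q)^{m-l}z_l .$$

Then eF = 1 and ZF = (m−1)(x−x_Q)^{m−2}. Also (XF,YF) = α, where α = (0,(x−x_Q)^{m−1}).

Take w from Lemma 6 for this α, with M = Ct^{m−2}. Above Q define

$$u=\frac h2\sin\frac{F-w}{h},\qquad v=eu=\frac12\cos\frac{F-w}h .$$

Put u = v = 0 above the unselected squares.

Split the distributional derivatives as Xu = g₁ + a₁ and Yu = g₂ + a₂, where the g_i are the jump parts and (a₁,a₂) = v(α − ∇w). Inside Q the jumps of u are bounded by those of w. On ∂Q they are bounded by h. Hence

$$|g_i|\le C\sum_{r\le\rho\le t}\rho^{1+p}\,(\mathcal H^1\llcorner\mathcal G_\rho)\otimes\mathcal L^{m-1}.\tag{14}$$

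We claim that each of the following is a measure whose mass tends to zero as t → 0:

$$g_1,\quad g_2,\quad Xv-eg_1,\quad Yv-eg_2,\quad Xg_2-Yg_1.\tag{15}$$

For the first two, use (14). The next two equal ea₁ and ea₂. These are O(t^{m−2}r/h), so (13) applies.

The last one equals Zu − Xa₂ + Ya₁, and Zu = vZF = O(t^{m−2}). The a_i are O(t^{m−2}r) and jump only above 𝒢_r, which has length O(1/r). So the jump parts of Xa₂ and Ya₁ have mass O(t^{m−2}). Their absolutely continuous parts are O(t^{m−2} + (t^{m−2}r)²/h). Since m ≥ 3, the claim follows.

**Iteration.** Start from (b₀,b₁,b₂) = (1,0,0), identifying functions with absolutely continuous measures. At stage j there is a grid such that:

- b₁ and b₂ are finite measures carried by its wall;
- 2^{−j} ≤ b₀ ≤ 2ʲ, and b₀ is smooth up to the boundary above each square of the grid;
- the c_i are finite measures.

For small t, select the squares of side t whose closures miss this grid, and put

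$$b_0'=(1+v)b_0,\qquad b_1'=b_1+b_0g_1,\qquad b_2'=b_2+b_0g_2 .$$

Near spt u we have c₁ = Xb₀ and c₂ = Yb₀. Therefore

$$\begin{aligned}c_1'&=(1+v)c_1+b_0(Xv-eg_1)-(eb_0)g_1,\\ c_2'&=(1+v)c_2+b_0(Yv-eg_2)-(eb_0)g_2,\\ c_3'&=c_3+b_0(Xg_2-Yg_1)+(Xb_0)g_2-(Yb_0)g_1 .\end{aligned}$$

The three properties persist, with the grid 𝒢_r.

As t → 0, the selected squares fill the unit square, and v oscillates in z_m with period 2πh. Thus, weakly\* in L^∞,

$$v\rightharpoonup0,\qquad\sqrt{1+v}\rightharpoonup\frac1{2\pi}\int_0^{2\pi}\sqrt{1+\tfrac12\cos\theta}\,d\theta<\varkappa$$

for a fixed ϰ < 1. Since |(1+v)c_i| = (1+v)|c_i|, this and (15) show that the mass of each c_i′ tends to the mass of c_i. Integration by parts also gives ∫₀¹ b₀v dz_m → 0, uniformly in the other variables.

We can therefore choose t = t_{j+1} at each stage so small that the following hold.

1. The masses of the c_i stay bounded, and 4ʲ t_{j+1}^{p−s′} ≤ 1.
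2. We have ∫₀¹ b₀^{(j)} dz_m ≤ 2. Also ∫ζ b₀^{(j)} ≥ 1/2 for a fixed ζ ∈ C_c(Ω) with ζ ≥ 0 and ∫ζ = 1.
3. We have ∫(b₀^{(j)})^{1/2} ≤ ϰʲ.
4. There are positive continuous functions f_j on the closed cube such that ∫(f_j + b₀^{(l)}/f_j) < 3ϰʲ for all l ≥ j.

For condition 4, choose f_j at stage j as a continuous approximation of (b₀^{(j)})^{1/2}. Each later stage then has to preserve only finitely many strict inequalities.

**The limit.** By (14) and condition 1, b₁ and b₂ converge in mass, and their limits satisfy

$$|b_1|+|b_2|\le C\,\Xi_{s'}\otimes\mathcal L^{m-1}.$$

A subsequence of b₀^{(j)} converges weakly to a measure b₀, which is nonzero in Ω by condition 2. The resulting current (12) is normal by condition 1.

Let b be the Lebesgue density of b₀. Condition 4 gives 2∫√b ≤ 3ϰʲ for every j, so b = 0. Thus μ is singular. By (W3), W(μ,x) ≠ ℝ^{m+1} for μ-a.e. x.

By condition 2, the projection of b₀ to the (x,y)-plane is at most 2ℒ². So b₀ gives no mass to the walls, while b₁ and b₂ are carried by them. It follows that

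$$\mu\llcorner\Gamma=|X\wedge Y|\,b_0,\qquad\mu\llcorner(\Omega\setminus\Gamma)\le C\,\Xi_{s'}\otimes\mathcal L^{m-1}.$$

By Lemma 5 and s′ > s, we have μ(B(P,R)∖Γ) = O(R^{m+1+s}) at μ-a.e. P ∈ Γ. Together with (1), this gives E\*(P,R) = O(Rˢ). ∎

## References

[A] G. Alberti, *A Lusin type theorem for gradients*, J. Funct. Anal. 100 (1991), 110–118.

[AM] G. Alberti, A. Marchese, *On the differentiability of Lipschitz functions with respect to measures in the Euclidean space*, Geom. Funct. Anal. 26 (2016), 1–66.

[AMM] G. Alberti, A. Massaccesi, A. Merlo, *Frobenius theorem and fine structure of tangency sets to non-involutive distributions*, arXiv:2506.03715.

[AMS] G. Alberti, A. Massaccesi, E. Stepanov, *On the geometric structure of currents tangent to smooth distributions*, J. Differential Geom. 122 (2022), 1–33.

[D1] S. Delladio, *The tangency of a C¹ smooth submanifold with respect to a non-involutive C¹ distribution has no superdensity points*, Indiana Univ. Math. J. 68 (2019), 393–412.

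[D2] S. Delladio, *Involutivity degree of a distribution at superdensity points of its tangencies*, Arch. Math. (Brno) 57 (2021), 195–219.

[D3] S. Delladio, *Involutivity of distributions at points of superdense tangency with respect to normal currents*, Proc. Roy. Soc. Edinburgh Sect. A 154 (2024), 508–524.

[DR] G. De Philippis, F. Rindler, *On the structure of 𝒜-free measures and applications*, Ann. of Math. 184 (2016), 1017–1039.

[GMS] M. Giaquinta, G. Modica, J. Souček, *Cartesian Currents in the Calculus of Variations I*, Springer, 1998.
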